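\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{fact}[dfn]{Fact}
\newtheorem{ques}[dfn]{Question}
\newtheorem{claim}{Claim}[dfn]

\newcommand{\R}{\mathbb{R}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\seq}[1]{{}^{\omega}{#1}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ucf}{ucf}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Rea}{Real}
\DeclareMathOperator{\ord}{Ord}

\title{The cardinalities below $[\omega_\omega]^\omega$ under real determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03E60, 03E02, 03E10, 03E15}
\keywords{Determinacy, cardinality, countable sequences of ordinals, strong partition property, uniform indiscernibles.}

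\begin{document}

\begin{abstract}
Woodin proved from $\ZF+\DC+\AD_{\R}$ that there are exactly five uncountable cardinalities less than or equal to that of $[\omega_1]^\omega$.
In the same theory, we classify all cardinalities below $[\omega_\omega]^\omega$.
Apart from the finite ones and the largest one, they are the countable sums of sets of the forms $\omega_n$ and $\omega_n\times\seq{\omega_m}$, and we determine when one such sum injects into another.
In particular, these cardinalities are well-quasi-ordered, and there are exactly $2^{n+2}-3$ uncountable cardinalities less than or equal to that of $[\omega_n]^\omega$.
For $[\omega_2]^\omega$ the number is thirteen.
\end{abstract}

\maketitle

\section{Introduction}

Under the Axiom of Determinacy ($\AD$), two sets need not be comparable in size, and even a simply defined set may have subsets of many different sizes.
A basic problem of the subject is to describe all cardinalities below a given set.
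This paper solves the problem, under the Axiom of Real Determinacy ($\AD_{\R}$), for the set of countable sequences of ordinals less than $\omega_\omega$.

\subsection{Motivation behind the classification of cardinalities}

We write $|X|\leq|Y|$ if $X$ injects into $Y$.
By $\seq{\kappa}$ we denote the set of $\omega$-sequences from an infinite cardinal $\kappa$, and by $[\kappa]^\omega$ the set of increasing ones.
These two sets have the same cardinality, as one sees by taking partial sums.

Under $\AD$, the perfect set property says that $|\R|$ is the only uncountable cardinality of a set of reals.
Several dichotomy theorems extend this to surjective images of $\R$; see Hjorth \cite{Hj95} and Caicedo--Ketchersid \cite{CK11}.
They isolate the smallest sets that cannot be wellordered or linearly ordered.
Complete descriptions of the cardinalities below a set are much rarer.
The central example is the following.

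\begin{thm}[Woodin, \cite{Wo06}]\label{woodin}
Assume $\ZF+\DC+\AD_{\R}$.
The uncountable cardinalities less than or equal to $|[\omega_1]^\omega|$ are those of
\[
\omega_1,\qquad \R,\qquad \R\sqcup\omega_1,\qquad \R\times\omega_1,\qquad [\omega_1]^\omega.
\]
\end{thm}

Both the hypothesis and the choice of the set matter here.
Chan and Jackson \cite{CJ21} showed that under $\AD+V=L(\R)$ there are already infinitely many uncountable cardinalities below $\R\times\omega_1$.
Woodin \cite{Wo06} showed that, even under $\AD_{\R}$, the structure becomes complicated when $[\omega_1]^\omega$ is replaced by $[\omega_1]^{<\omega_1}$.

\subsection{Beyond Woodin's five cardinalities}

The other way to enlarge $[\omega_1]^\omega$ is to keep the length of the sequences and increase their entries.
Chan, Jackson, and Trang \cite{CJT23} separated several natural sets around $[\omega_2]^\omega$.
For example, they proved from $\AD$ that $[\omega_1]^{<\omega_1}$ does not inject into $[\omega_2]^\omega$, and that $|[\omega_2]^\omega|<|[\omega_2]^{<\omega_1}|$.
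These results compare specific sets.
To our knowledge, no classification of arbitrary subsets of $[\omega_n]^\omega$ was available for any $n\geq2$, and it was open whether they have only finitely many infinite cardinalities.

There are two difficulties.
First, $\omega_n$ is singular for $n\geq3$, so it has no partition properties of its own.
We represent a sequence from $\omega_\omega$ by a real together with a countable tree of ordinals, and apply the strong partition property of $\omega_1$ to such trees.
This part uses ideas from the Kunen--Martin analysis of functions on $[\omega_1]^n$, as presented by Jackson \cite{Ja10}.
Our trees are a variant of the trees of uniform cofinalities in that theory, and of the level-2 trees in Zhu's series of papers beginning with \cite{Zhu}.

Second, the homogeneous club depends on the real part of the representation, while the real part depends on the club that we want the ordinals to lie in.
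We break this circle by refining the representation transfinitely until it stabilizes.
Each coordinate is refined only finitely often, which allows us to code the entire process by a single real.

\subsection{Summary of our main result}

Put $\omega_0=\omega$ and $\omega_{-1}=1$.
Let
\[
\Pi=\{(n,m)\mid 0\leq n<\omega\text{ and }-1\leq m\leq n\},
\]
ordered coordinatewise, and for $(n,m)\in\Pi$ let
\[
P_{n,m}=\omega_n\times\seq{\omega_m}.
\]
Thus $|P_{n,-1}|=\omega_n$, $|P_{n,0}|=|\R\times\omega_n|$, and $|P_{n,n}|=|[\omega_n]^\omega|$.
For a nonempty downward closed $D\subseteq\Pi$, let $S_D=\bigsqcup_{p\in D}P_p$.

\begin{thm}\label{main}
Assume $\ZF+\DC+\AD_{\R}$.
\begin{enumerate}
\item If $X\subseteq\seq{\omega_\omega}$ is infinite, then either $|X|=|\seq{\omega_\omega}|$ or $|X|=|S_D|$ for some nonempty downward closed $D\subseteq\Pi$.
\item For nonempty downward closed $D,E\subseteq\Pi$, $|S_D|\leq|S_E|$ if and only if $D\subseteq E$. Moreover, $|S_\Pi|<|\seq{\omega_\omega}|$.
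\end{enumerate}
\end{thm}

\begin{cor}\label{main_cor}
Assume $\ZF+\DC+\AD_{\R}$.
\begin{enumerate}
\item For each $N<\omega$, there are exactly $2^{N+2}-3$ uncountable cardinalities less than or equal to $|[\omega_N]^\omega|$.
\item The cardinalities less than or equal to $|[\omega_\omega]^\omega|$ form a countable wellfounded partial order with no infinite antichain.
\item For every $X\subseteq[\omega_\omega]^\omega$, exactly one of $|X|\leq|\R\times\omega_\omega|$ and $|[\omega_1]^\omega|\leq|X|$ holds.
\end{enumerate}
\end{cor}

The case $N=1$ recovers Theorem~\ref{woodin}, which we do not use in the proof.
For $N=2$, there are eight cardinalities in addition to Woodin's five, namely those of
\begin{gather*}
\omega_2,\qquad \R\sqcup\omega_2,\qquad (\R\times\omega_1)\sqcup\omega_2,\qquad \R\times\omega_2,\\
[\omega_1]^\omega\sqcup\omega_2,\qquad [\omega_1]^\omega\sqcup(\R\times\omega_2),\qquad [\omega_1]^\omega\times\omega_2,\qquad [\omega_2]^\omega.
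\end{gather*}
Theorem~\ref{main}(1) is proved in Section~\ref{sec_decomposition}.
Theorem~\ref{main}(2) and Corollary~\ref{main_cor} are proved in Section~\ref{sec_number}.

\section{Decomposition}\label{sec_decomposition}

From now on we work in $\ZF+\DC+\AD_{\R}$.
Beyond $\AD+\DC$, we use only that every subset of $\R\times\R$ can be uniformized.
A \emph{club} is always a club subset of $\omega_1$.
For a real $x$, let $I_x$ be the class of Silver indiscernibles for $L[x]$.
We list a tuple $\vec\xi\in[\omega_1]^n$ as $\xi_1<\dots<\xi_n$.
Its \emph{$j$-th gap} is the set of ordinals below $\xi_j$ and, if $j>1$, above $\xi_{j-1}$.

\subsection{Setup}

The following consequences of $\AD$ are classical.
Items (1)--(4) can be found in \cite{Ja10,Ke78}.

\begin{fact}\label{facts}\leavevmode
\begin{enumerate}
\item $\omega_1\to(\omega_1)^\alpha_2$ for all $\alpha\leq\omega_1$. The sets $[C]^n$, where $C$ is a club, generate a countably complete ultrafilter $W_n$ on $[\omega_1]^n$.
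\item Every real has a sharp, and every subset of $\omega_1$ is constructible from a real. For $n\geq1$, the $n$-th uniform indiscernible is $\omega_n$.
\item The ultrapower of $\omega_1$ by $W_n$ is $\omega_{n+1}$. Every $f\colon[\omega_1]^n\to\omega_1$ agrees almost everywhere with some $\vec\xi\mapsto\tau^{L[x]}(x,\vec\xi\,)$, where $\tau$ is a Skolem term and $x$ is a real. The ordinal it represents is then $[f]=\tau^{L[x]}(x,\omega_1,\dots,\omega_n)$.
\item For every $f\colon[\omega_1]^n\to\omega_1$, there are a club $D$ and distinct indices $i_1,\dots,i_k$ such that for $\vec\xi,\vec\zeta\in[D]^n$,
\[
f(\vec\xi\,)\leq f(\vec\zeta\,)\iff(\xi_{i_1},\dots,\xi_{i_k})\leq_{\mathrm{lex}}(\zeta_{i_1},\dots,\zeta_{i_k}).
\]
If $[f]\geq\omega_n$, then $i_1=n$.
\item For each $n$, $\R$ surjects onto $\wp(\omega_n)$, and there is no injection of $\omega_{n+1}$ into $\wp(\omega_n)$.
\end{enumerate}
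\end{fact}

The first part of (5) is due to Moschovakis, by the coding lemma.
The second part is a case of Steel's boldface $\mathsf{GCH}$ for $L(\R)$ \cite[Section 8]{St10}.
It transfers to $V$ because the coding lemma puts all subsets of $\omega_\omega$ in $L(\R)$.

The \emph{level} of $\alpha<\omega_\omega$ is the least $n$ with $\alpha<\omega_{n+1}$.
For a club $C$, let $\widehat C$ consist of $C$ and all $[f]$ with $f\colon[\omega_1]^n\to C$, $n\geq1$.
Every club contains $I_x\cap\omega_1$ for some $x$.
If $C=I_x\cap\omega_1$, then $\widehat C=I_x\cap\omega_\omega$, by Fact~\ref{facts}(3) and the definability of $I_x$ in $L[x^\#]$.

For $j\geq1$, the \emph{shift} $\sigma_j\colon\omega_\omega\to\omega_\omega$ is defined as follows.
If $f$ has $n\geq j$ variables, then $\sigma_j([f])$ is represented by the function of $n+1$ variables that omits the $j$-th one and applies $f$.
So $\sigma_j$ fixes the ordinals below $\omega_j$ and sends $\omega_i$ to $\omega_{i+1}$ for $i\geq j$.
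For each real $x$, it extends to an elementary embedding of $L_{\omega_\omega}[x]$ into itself.
Let
\[
\sigma_j^-(\beta)=\sup\{\sigma_j(\gamma)\mid\gamma<\beta\}.
\]
For a limit ordinal $\beta<\omega_\omega$, its \emph{uniform cofinality} is $\ucf(\beta)=\min_{x\in\R}\cf^{L[x]}(\beta)$.

\begin{lem}\label{ucf}
Let $\beta=[g]$ be a limit ordinal of level $n\geq1$, where $g$ has $n$ variables.
\begin{enumerate}
\item $\ucf(\beta)=\omega_j$ for some $0\leq j\leq n$. If $\beta$ is the supremum of countably many smaller ordinals, then $j=0$.
\item $\ucf(\beta)=\omega_j$ if and only if there is an $h$ such that for almost all $\vec\xi$, $h(\vec\xi,\cdot)$ is a strictly increasing cofinal map into $g(\vec\xi\,)$ with domain $\xi_j$ (with domain $\omega$, if $j=0$).
\item If $j\geq1$ and $h$ is as in (2), then $\sigma_j^-(\beta)$ is represented by the function $m$ given by
\[
m(\vec\xi\cup\{\eta\})=\sup_{\zeta<\eta}h(\vec\xi,\zeta)\qquad\text{for $\eta$ in the $j$-th gap of $\vec\xi$.}
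\]
In particular, $\sigma_j^-(\beta)<\sigma_j(\beta)$.
\end{enumerate}
\end{lem}
\begin{proof}
The ordinal $\ucf(\beta)$ is regular in every $L[x]$.
The uncountable cardinals of $L[x^\#]$ belong to $I_x$, so $\ucf(\beta)$ is either $\omega$ or a uniform indiscernible.
An $\omega$-sequence from $\omega_{n+1}$ has the form $\langle\tau_k^{L[x]}(x,\omega_1,\dots,\omega_n)\mid k<\omega\rangle$ for some $x$, so it is constructible from a real.
This gives (1).
Part (2) is \L o\'s's theorem for $L[x]$, where $x$ is large enough that $L[x]$ contains the functions involved.
For (3), let $H\colon\omega_j\to\beta$ be the cofinal map in $L[x]$ represented by $h$.
Since $\sigma_j$ fixes the ordinals below $\omega_j$, we have $\sigma_j^-(\beta)=\sup_{\zeta<\omega_j}\sigma_j(H)(\zeta)$.
By \L o\'s's theorem, this is $[m]$.
\end{proof}

\begin{dfn}
The \emph{nodes} of level $0$ are the countable limit ordinals.
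The nodes of level $1$ are the limit ordinals in $(\omega_1,\omega_2)$.
If $\beta$ is a node of level $n\geq1$ with $\ucf(\beta)=\omega_j$ and $j\geq1$, then the limit ordinals in the open interval
\[
J(\beta)=(\sigma_j^-(\beta),\sigma_j(\beta))
\]
are nodes of level $n+1$.
The \emph{parent} of a node $\alpha$ of level at least $2$ is the least node $\beta$ such that $J(\beta)$ is defined and contains $\alpha$.
\end{dfn}

\begin{lem}\label{nodes}\leavevmode
\begin{enumerate}
\item If $C$ is a club and a node belongs to $\widehat C$, then so does its parent.
\item Let $\alpha$ be a limit ordinal of level $n\geq2$. Then either $\alpha$ is a node, or $\alpha\in\{\sigma_j(\beta),\sigma_j^-(\beta)\}$ for some $j$ and some $\beta<\omega_n$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), let $[f]\in J([g])$, where $f$ takes values in $C$, and let $m$ be as in Lemma~\ref{ucf}.
On a club we have $m(\vec\xi\cup\{\eta\})<f(\vec\xi\cup\{\eta\})<g(\vec\xi\,)$.
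Letting $\eta$ tend to $\xi_j$ along this club, we see that $g(\vec\xi\,)$ is a limit point of $C$ for almost all $\vec\xi$.

For (2), write $\alpha=[f]$ and take $D$ and $i_1=n,i_2,\dots,i_k$ as in Fact~\ref{facts}(4).
If $k<n$, then $f$ is independent of some $\xi_j$ with $j<n$, so $\alpha=\sigma_j(\beta)$ for some $\beta<\omega_n$.

If $k=n$, call $(f,D)$ \emph{full}.
In this case let $j=i_n$, and let $D'$ be the set of limit points of $D$.
For $\vec\xi\in[D']^{n-1}$, let
\[
g(\vec\xi\,)=\sup\{f(\vec\xi\cup\{\eta\})\mid\eta\in D\text{ is in the $j$-th gap of }\vec\xi\,\},
\]
and let $\beta=[g]$.
The values in this supremum increase strictly with $\eta$.
So Lemma~\ref{ucf} gives $\ucf(\beta)=\omega_j$ and
\begin{equation}\label{sandwich}
\sigma_j^-(\beta)\leq\alpha<\sigma_j(\beta).
\end{equation}
Suppose that $\vec\zeta\in[D']^{n-1}$ precedes $\vec\xi$ in the lexicographic order induced by $i_1,\dots,i_{n-1}$.
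Let $\eta_0$ be the least element of $D$ in the $j$-th gap of $\vec\xi$.
Then $g(\vec\zeta\,)\leq f(\vec\xi\cup\{\eta_0\})<g(\vec\xi\,)$.
Hence $(g,D')$ is full.
It is also \emph{discontinuous}, meaning that each value of $g$ on $[D']^{n-1}$ exceeds the supremum of the smaller ones.

We now check, by induction on $n\geq1$, that a limit ordinal of level $n$ represented by a full discontinuous pair is a node.
If $n=1$, discontinuity rules out $\omega_1$, which is represented by the identity.
If $n\geq2$, the associated $\beta$ is a node by induction.
By Lemma~\ref{ucf}(3), discontinuity makes the first inequality in \eqref{sandwich} strict, which completes the induction.

Returning to an arbitrary full $(f,D)$, we conclude that $\beta$ is a node.
By \eqref{sandwich}, either $\alpha=\sigma_j^-(\beta)$ or $\alpha$ is a node.
\end{proof}

\begin{dfn}
A \emph{shape} is a countable set $T$ of \emph{vertices} with the following data.
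\begin{itemize}
\item Each vertex $v$ has a \emph{level} $\lev(v)<\omega$ and a \emph{label} $\ell(v)$ with $0\leq\ell(v)\leq\lev(v)$.
\item Each vertex of level $n\geq2$ is a \emph{child} of exactly one vertex, its \emph{parent}. The parent has level $n-1$ and a nonzero label.
\item Two vertices are \emph{siblings} if they both have level $0$, both have level $1$, or have the same parent. Each class of siblings carries a wellordering.
\end{itemize}
A \emph{realization} of $T$ is a function $a$ from $T$ to limit ordinals such that for each $v\in T$:
\begin{enumerate}
\item $\ucf(a(v))=\omega_{\ell(v)}$;
\item $a(v)<\omega_1$ if $\lev(v)=0$, $a(v)\in(\omega_1,\omega_2)$ if $\lev(v)=1$, and $a(v)\in J(a(u))$ if $v$ is a child of $u$;
\item $a(v)>\sup\{a(w)\mid w\text{ is an earlier sibling of }v\}$.
\end{enumerate}
Let $\Rea(T)$ be the set of realizations of $T$.
For a club $C$, let $\Rea(T,C)$ be the set of those with range in $\widehat C$.
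Finally, put
\[
Q_T=\prod_{v\in T}\omega_{\lev(v)+1}.
\]
\end{dfn}

Note that $\Rea(T)\subseteq Q_T$, and that a shape may have infinite branches.
The aim of the next three subsections is the following theorem.

\begin{thm}\label{decomposition}
Let $X\subseteq\seq{\omega_\omega}$.
There is an injection $s\mapsto(r(s),a(s))$, defined on $X$, such that for each $s\in X$:
\begin{enumerate}
\item $r(s)$ is a real coding a shape $T$ whose vertices are natural numbers;
\item $a(s)\in\Rea(T)$;
\item $|Q_T|\leq|X|$.
\end{enumerate}
\end{thm}

We show in Subsection~\ref{sub_hom} that every partition of $\Rea(T)$ has a homogeneous set of the form $\Rea(T,C)$, and in Subsection~\ref{sub_size} that this set is as large as $Q_T$.
The stabilization argument is in Subsection~\ref{sub_stab}.

\subsection{Homogeneous sets of realizations}\label{sub_hom}

\begin{lem}\label{homogeneity}
Let $T$ be a shape and let $Y\subseteq\Rea(T)$.
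There is a club $C$ such that $\Rea(T,C)$ is either contained in $Y$ or disjoint from $Y$.
\end{lem}
\begin{proof}
We may assume that $T$ has a realization.
Let $v$ be a vertex of level $n\geq1$, and let $v_1,\dots,v_n=v$ be its ancestors in order of level.
A sequence $\vec\eta=(\eta_1,\dots,\eta_n)$ of countable ordinals is \emph{admissible for $v$} if for each $k<n$, $\eta_{k+1}$ lies in the $\ell(v_k)$-th gap of $\{\eta_1,\dots,\eta_k\}$.
Each $n$-element set has exactly one admissible listing.
We may therefore regard functions on $[\omega_1]^n$ as functions of admissible sequences.
Write $\vec\eta[j]$ for the $j$-th smallest entry of $\vec\eta$.

Let $L$ consist of the vertices of level $0$ and the pairs $(v,\vec\eta\,)$ with $\vec\eta$ admissible for $v$.
Identify such a pair with the sequence $(\eta_1,v_1,\dots,\eta_n,v_n)$.
Order $L$ by putting the vertices of level $0$ first, and comparing the pairs lexicographically, with a proper extension of a sequence coming before that sequence.
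This is the Kleene--Brouwer order.
Each element has countably many predecessors.

Call $l=(v,\vec\eta\,)$ a \emph{limit position} if $v$ has children and $\vec\eta[\ell(v)]$ is a limit ordinal.
For every other $l\in L$, with vertex $v$, put
\[
c(l)=\begin{cases}
\omega&\text{if }\ell(v)=0,\\
\omega\cdot(1+\vec\eta[\ell(v)])&\text{otherwise.}
\end{cases}
\]
Given $F\colon L\to\omega_1$, write $F^-(l)=\sup_{l'<l}F(l')$.
Say that $F$ is \emph{proper} if it is strictly increasing and the following hold.
\begin{itemize}
\item $F(l)=F^-(l)$ at limit positions, and $F(l)>F^-(l)$ at all other positions.
\item There is a function $h$ such that for each non-limit position $l$, $h(l,\cdot)$ is a strictly increasing cofinal map from $c(l)$ into $F(l)$.
\end{itemize}
Let $a_F(v)=F(v)$ if $\lev(v)=0$, and $a_F(v)=[F(v,\cdot)]$ otherwise.

\begin{claim}\label{proper_claim}
If $C$ is a club and $a\in\Rea(T,C)$, then $a=a_F$ for some proper $F\colon L\to C$.
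\end{claim}
\begin{proof}
For each $v$ of positive level, choose $f_v$ with values in $C$ representing $a(v)$.
Choose $h_v$ as in Lemma~\ref{ucf}(2), and if $\ell(v)\geq1$, let $m_v$ be as in Lemma~\ref{ucf}(3).
Define
\begin{align*}
b_v(\eta)&=\sup(\{\eta\}\cup\{f_w(\eta)\mid w\text{ an earlier sibling of }v\})&&\text{if }\lev(v)=1,\\
b_v(\vec\eta\,)&=\sup(\{m_u(\vec\eta\,)\}\cup\{f_w(\vec\eta\,)\mid w\text{ an earlier sibling of }v\})&&\text{if $v$ is a child of }u.
\end{align*}
Ultrapowers by $W_n$ commute with countable suprema, so $[b_v]<a(v)$.
There is a club $E$ such that on admissible sequences from $E$, each $h_v$ has the property in Lemma~\ref{ucf}(2) and the following hold.
\begin{enumerate}
\item[(a)] $b_v(\vec\eta\,)<f_v(\vec\eta\,)$.
\item[(b)] If $w$ is a child of $v$, then $b_v(\vec\eta\,)<m_v(\vec\eta,\eta)$ and $f_w(\vec\eta,\eta)<f_v(\vec\eta\,)$.
\item[(c)] If $w$ is a child of $v$ and $\eta<\eta'$ are in the $\ell(v)$-th gap of $\vec\eta$, then $f_w(\vec\eta,\eta)<m_v(\vec\eta,\eta')$.
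\item[(d)] If $\lev(v)=1$ and $\eta<\eta'$, then $f_v(\eta)<\eta'$. If $\lev(v)=0$, then $a(v)<\min E$.
\end{enumerate}
As $T$ is countable, it suffices to arrange each instance on a club.
For (d) this is clear.
Conditions (a) and (b) express the inequalities $[b_v]<a(v)$, $\sigma_j([b_v])<\sigma_j^-(a(v))$, and $a(w)<\sigma_j(a(v))$, where $j=\ell(v)$.
For (c), consider the least $\zeta$ with $f_w(\vec\eta,\eta)<h_v(\vec\eta,\zeta)$.
It is less than $\vec\eta[j]$, which is the $(j+1)$-st smallest entry of $(\vec\eta,\eta)$.
So $\zeta$, as a function of $(\vec\eta,\eta)$, represents an ordinal below $\omega_{j+1}$.
It therefore agrees on a club with a function of the $j$ smallest entries, the largest of which is $\eta$.
If $\eta'$ is closed under that function, then $\zeta<\eta'$, and (c) follows.

Let $e$ enumerate $E$, and let $d(\zeta)=e(\omega\cdot(1+\zeta))$ enumerate the limit points of $E$.
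Put $F(v)=a(v)$ if $\lev(v)=0$, and
\[
F(v,\vec\zeta\,)=f_v(d\circ\vec\zeta\,)
\]
otherwise.
Since $d$ is the identity on a club, $a_F=a$.

Fix $l=(v,\vec\zeta\,)$ and put $\vec\eta=d\circ\vec\zeta$.
By (b), proper extensions of $l$ have values below $F(l)$.
Also by (b), the values of the functions $b_w$ increase as we pass from a position to its extensions.
Suppose that $l'<l$ does not extend $l$.
Compare the ancestors of $l'$ and $l$ at the first level where they differ.
By (c), (d), and the definition of the functions $b_w$, we get $F(l')\leq b_v(\vec\eta\,)$.
This bound is less than $F(l)$ by (a).
Hence $F$ is strictly increasing.

Suppose that $v$ has a child $w$, and let $j=\ell(v)$.
If $\vec\zeta[j]$ is a limit ordinal, then the range of $d$ is cofinal in $\vec\eta[j]$.
As $f_w(\vec\eta,\eta)>m_v(\vec\eta,\eta)$, the values of $F$ at the proper extensions of $l$ are cofinal in $F(l)$.
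If $\vec\zeta[j]$ is not a limit ordinal, choose $\eta'\in E$ in the $j$-th gap of $\vec\eta$ above all values of $d$ in that gap.
By (b) and (c), the values at proper extensions of $l$ are bounded by $m_v(\vec\eta,\eta')<F(l)$.
Thus $F(l)=F^-(l)$ exactly at the limit positions.
At vertices of level $0$, this uses clause (3) in the definition of a realization.

Finally, $\iota\mapsto h_v(\vec\eta,e(\iota))$ is a cofinal map from $c(l)$ into $F(l)$ if $\ell(v)\geq1$, and $h_v(\vec\eta,\cdot)$ is one if $\ell(v)=0$.
For the countably many vertices of level $0$, choose cofinal $\omega$-sequences.
So $F$ is proper.
\end{proof}

Since $T$ has a realization, the claim shows that $L$ is wellordered.
Let $L^*$ be the set of pairs $(l,\iota)$ with $l$ a non-limit position and $\iota<c(l)$, ordered lexicographically.
Its order type is at most $\omega_1$.
For an increasing $G\colon L^*\to\omega_1$, put
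\[
F_G(l)=\sup\{G(l',\iota)\mid(l',\iota)\in L^*\text{ and }l'\leq l\}.
\]
Color $G$ according to whether $a_{F_G}\in Y$.
By Fact~\ref{facts}(1), there is an uncountable homogeneous set $H$.
Let $k$ enumerate $H$, and let $C$ be the club of infinite additively indecomposable ordinals closed under $k$.

Suppose that $F\colon L\to C$ is proper, as witnessed by $h$.
Define
\[
G(l,\iota)=k(F^-(l)+h(l,\iota)+1).
\]
Then $G(l,\cdot)$ is a strictly increasing cofinal map into the interval $(F^-(l),F(l))$.
So $G$ is an increasing map into $H$, and $F_G=F$ by induction on $L$.
By Claim~\ref{proper_claim}, all members of $\Rea(T,C)$ lie on the same side of $Y$.
\end{proof}

\subsection{The size of a homogeneous set}\label{sub_size}

A \emph{ranking} of a shape $T$ is a function $\rho\in Q_T$ that is strictly increasing on each class of siblings, and satisfies
\[
\rho(w)<\sigma_{\ell(v)}(\rho(v))\qquad\text{whenever $w$ is a child of $v$.}
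\]
Every realization is a ranking.
Moreover, every shape with finitely many levels has a ranking.
Indeed, let $N$ bound the levels and let $\theta<\omega_1$ bound the order types of the classes of siblings.
Then we can take $\rho(v)=\theta\cdot(N-\lev(v))+i$, where $i$ is the position of $v$ among its siblings.

\begin{lem}\label{size}
If $T$ has a ranking and $C$ is a club, then $|Q_T|\leq|\Rea(T,C)|$.
\end{lem}
\begin{proof}
Fix a ranking $\rho$.
Let $K_0<\omega_1$ and $K_1=[k]\in(\omega_1,\omega_2)$ be additively indecomposable.
For $n\geq2$, let $K_n$ be represented by $\vec\xi\mapsto k(\xi_n)$.
Each $K_n$ is additively indecomposable, and $\sigma_j(K_n)=K_{n+1}$ for $1\leq j\leq n$.
Say that $K=(K_0,K_1)$ \emph{bounds} $t\in Q_T$ if
\[
\omega^{\omega_n+1+t(v)}<K_n\qquad\text{for all $n$ and all $v$ of level $n$.}
\]
Here and in the rest of this proof we use ordinal arithmetic.
Any countably many functions $[\omega_1]^n\to\omega_1$ are dominated by a single function of the largest variable.
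So every $t$ has a bound.

Suppose that $K$ bounds $t$.
For $v$ of level $n$, let $\epsilon_v=1$ if $\ell(v)=0$ and $\epsilon_v=\omega_{\ell(v)}$ otherwise, and put
\[
e_v=K_n\cdot\rho(v)+\omega^{\omega_n+1+t(v)}+\epsilon_v.
\]
Then
\begin{equation}\label{exponents}
K_n\cdot\rho(v)<e_v<K_n\cdot(\rho(v)+1).
\end{equation}
By recursion on the level, define
\[
a_{K,t}(v)=a(v)=\beta_v+\omega^{e_v},
\]
where $\beta_v=0$ if $\lev(v)=0$, $\beta_v=\omega_1$ if $\lev(v)=1$, and $\beta_v=\sigma_{\ell(u)}^-(a(u))$ if $v$ is a child of $u$.

We check that $a$ is a realization.
The last summand of $e_v$ ensures that $\ucf(a(v))=\omega_{\ell(v)}$.
If $w$ is an earlier sibling of $v$, then $\beta_w=\beta_v$, and $e_w<K_n\cdot\rho(v)$ by \eqref{exponents}.
So $\beta_v+\omega^{K_n\cdot\rho(v)}<a(v)$ bounds the values at all earlier siblings.
If $w$ is a child of $v$ and $j=\ell(v)$, then
\[
e_w<K_{n+1}\cdot(\rho(w)+1)\leq K_{n+1}\cdot\sigma_j(\rho(v))=\sigma_j(K_n\cdot\rho(v))<\sigma_j(e_v).
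\]
We also have $\sigma_j(\beta_v)\leq\beta_w<\sigma_j(a(v))=\sigma_j(\beta_v)+\omega^{\sigma_j(e_v)}$.
It follows that $a(w)=\beta_w+\omega^{e_w}<\sigma_j(a(v))$.
Thus $a(w)\in J(a(v))$, as required.

The last term in the Cantor normal form of $a(v)$ is $\omega^{e_v}$.
The next to last term in the Cantor normal form of $e_v$ is $\omega^{\omega_n+1+t(v)}$.
So $t(v)$ can be recovered from $a(v)$ without knowing $K$.
Taking for each $t$ the lexicographically least $K$ that bounds it, we get an injection of $Q_T$ into $\Rea(T)$.

Let $c$ enumerate $C$, and define $\hat c\colon\omega_\omega\to\widehat C$ by $\hat c([f])=[c\circ f]$.
If $c\in L[x]$, then each $\hat c\restriction\omega_{n+1}$ is a normal function that belongs to $L[x]$.
So $\hat c$ preserves uniform cofinalities of limit ordinals.
It fixes each $\omega_n$ with $n\geq1$ and commutes with the shifts.
By continuity, it commutes with each $\sigma_j^-$ at limit ordinals.
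Hence $a\mapsto\hat c\circ a$ injects $\Rea(T)$ into $\Rea(T,C)$.
\end{proof}

For later use, we record a feature of this construction.
If $K$ is held fixed, then $a_{K,t}(v)$ depends only on the values of $t$ at $v$ and at the ancestors of $v$.

\subsection{Stabilizing supports}\label{sub_stab}

For a real $x$ and $Z\subseteq\omega_\omega$, let $\cl_x(Z)$ be the closure of $Z\cup\{\omega_n\mid n<\omega\}$ under the following functions:
the maps $\sigma_j$ and $\sigma_j^-$, and the ordinal-valued functions definable over $L_{\omega_\omega}[x]$ from $x$.
Members of $\cl_x(Z)$ are given by countably many terms, which we enumerate independently of $x$.

Wellorder the finite sets of ordinals by declaring $Z\prec Z'$ if $\max(Z\mathbin\triangle Z')\in Z'$.
The \emph{$x$-support} of $\alpha<\omega_\omega$ is the $\prec$-least finite set $Z$ with $\alpha\in\cl_x(Z)$.
We denote it by $Z_x(\alpha)$.
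Clearly,
\begin{equation}\label{monotone}
x\leq_Ty\implies Z_y(\alpha)\preceq Z_x(\alpha).
\end{equation}

\begin{lem}\label{support}
Every member of $Z_x(\alpha)$ is a node and belongs to $I_x$.
\end{lem}
\begin{proof}
Let $\gamma\in Z_x(\alpha)$.
By minimality, $\gamma$ is not in the $\cl_x$-closure of the set of smaller ordinals.
An ordinal below $\omega_\omega$ and outside $I_x$ is definable over $L_{\omega_\omega}[x]$ from $x$, smaller ordinals, and finitely many $\omega_n$.
So $\gamma\in I_x$, and in particular $\gamma$ is a limit ordinal.
Also, $\gamma\neq\omega_1$, and $\gamma$ is neither $\sigma_j(\beta)$ nor $\sigma_j^-(\beta)$ for any $\beta<\gamma$.
By Lemma~\ref{nodes}(2), $\gamma$ is a node.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{decomposition}]
We first represent each $s\in\seq{\omega_\omega}$ relative to an arbitrary real $x$.
Let $Z$ be the closure of $\bigcup_nZ_x(s(n))$ under taking parents.
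Each member of $Z$ is specified by a triple of natural numbers: an index $n$, a position in $Z_x(s(n))$, and a number of steps to an ancestor.
Using least triples, we index $Z$ canonically by a subset of $\omega$.

The set $Z$ is a shape, with its own levels, parents, and order, and with labels given by uniform cofinalities.
Discard every member of $Z$ that is the supremum of its smaller siblings.
By Lemma~\ref{ucf}(1), a discarded node has no children.
It is also the supremum of its smaller siblings that were not discarded.
Let $T$ be the remaining shape, with the indices as vertices, and let $a_x(s)$ map each index to its node.
Then $a_x(s)\in\Rea(T)$.

Let $d_x(s)$ be a canonical real coding the following:
\begin{itemize}
\item the real $x$;
\item the indexed shape $Z$ and its subshape $T$;
\item for each $n$, the indices of the members of $Z_x(s(n))$, and the least term that produces $s(n)$ from them.
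\end{itemize}
Then $s$ can be recovered from $d_x(s)$ and $a_x(s)$.

For each real $r$ of the form $d_x(s)$, let $T_r$ be the shape $T$ that it codes.
The real $x$ is determined by $r$, so we can define
\[
Y_r=\{a_x(s)\mid s\in X\text{ and }d_x(s)=r\}\subseteq\Rea(T_r).
\]
Note that $|Y_r|\leq|X|$.
By Lemma~\ref{homogeneity} and uniformization, there is a function $g$ with the following property.
For each such $r$, we have $x\leq_Tg(r)$, and $\Rea(T_r,I_{g(r)}\cap\omega_1)$ is either contained in $Y_r$ or disjoint from it.

\begin{claim}\label{stabilization}
There is a function assigning to each $s\in X$ a real $x$ such that, with $y=g(d_x(s))$,
\[
Z_y(s(n))=Z_x(s(n))\qquad\text{for all }n<\omega.
\]
\end{claim}
\begin{proof}
We define a $\leq_T$-increasing sequence of reals $x_\zeta$, starting with $x_0=0$.
Given $x_\zeta$, put $x_{\zeta+1}=g(d_{x_\zeta}(s))$.
If $Z_{x_{\zeta+1}}(s(n))=Z_{x_\zeta}(s(n))$ for all $n$, stop and let $x=x_\zeta$.

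Otherwise, let $n_\zeta$ be the least $n$ for which the two supports differ.
By \eqref{monotone}, the support of $s(n_\zeta)$ has strictly decreased.
Since supports never increase and $\prec$ is a wellordering, the number $k_\zeta$ of stages $\xi<\zeta$ with $n_\xi=n_\zeta$ is finite.
Give the stage $\zeta$ the name $(n_\zeta,k_\zeta)$.
Distinct stages have distinct names.

At a limit stage $\lambda$, let $x_\lambda$ be the canonical real coding the partial function on $\omega\times\omega$ given by
\[
(n_\zeta,k_\zeta)\mapsto x_{\zeta+1}\qquad(\zeta<\lambda).
\]
Then $x_\zeta\leq_Tx_{\zeta+1}\leq_Tx_\lambda$ for all $\zeta<\lambda$, so the recursion continues.
There are only countably many names, so it stops at a countable stage.
No choices were made after fixing $g$.
\end{proof}

Given $s\in X$, take $x$ and $y$ from the claim, and put $r(s)=d_x(s)$ and $a(s)=a_x(s)$.
This defines an injection satisfying (1) and (2).

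Write $r=r(s)$ and $C=I_y\cap\omega_1$.
By the claim and Lemma~\ref{support}, each $Z_x(s(n))$ is contained in $I_y\cap\omega_\omega=\widehat C$.
By Lemma~\ref{nodes}(1), $a(s)\in\Rea(T_r,C)$.
As $a(s)\in Y_r$, the choice of $g$ gives $\Rea(T_r,C)\subseteq Y_r$.
Since $a(s)$ is a ranking of $T_r$, Lemma~\ref{size} yields
\[
|Q_{T_r}|\leq|\Rea(T_r,C)|\leq|Y_r|\leq|X|.\qedhere
\]
\end{proof}

\subsection{Proof of the classification}

We need two elementary lemmas.
The first is a standard fact from Tarski's theory of cardinal algebras \cite{Ta49}.

\begin{lem}\label{absorption}
Suppose that $|A_i\sqcup A_i|=|A_i|\leq|X|$ for all $i<\omega$.
Then $|\bigsqcup_iA_i|\leq|X|$.
\end{lem}
\begin{proof}
Since $X$ contains a copy of $A_i$, and that copy has room for two copies, there is an injection $f_i\colon X\sqcup A_i\to X$.
Choose one for each $i$, and map $A_i$ into $X$ by $f_0\circ\dots\circ f_i$.
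For $k>i$, the image of $A_k$ lies in $(f_0\circ\dots\circ f_i)[X]$, which is disjoint from the image of $A_i$.
\end{proof}

\begin{lem}\label{fibers}
Let $Z\subseteq\R\times\omega_n$, and suppose that all nonempty sections $Z_r$ have the same infinite cardinality $\omega_k$.
If $Z$ has uncountably many nonempty sections, then $|Z|=|\R\times\omega_k|$.
Otherwise, $Z$ is empty or $|Z|=\omega_k$.
\end{lem}
\begin{proof}
By Fact~\ref{facts}(5), bijections between $Z_r$ and $\omega_k$ are coded by reals.
By uniformization, we can choose one for every nonempty section.
So $|Z|=|A\times\omega_k|$ for some $A\subseteq\R$.
By the perfect set property, $A$ is countable or $|A|=|\R|$.
\end{proof}

We also need the cardinality of $Q_T$ for an infinite shape $T$.
Suppose first that $T$ has finitely many levels.
Let $n-1$ be its largest level, and let $m-1$ be the largest level with infinitely many vertices.
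We say that $T$ has \emph{type $(n,m)$}.
In this case $1\leq m\leq n$ and $|Q_T|=|P_{n,m}|$.
If the vertices are natural numbers, then an injection of $Q_T$ into $P_{n,m}$ can be defined uniformly from $T$.

If $T$ has infinitely many levels, we say that it has \emph{type $\infty$}.
Then $|Q_T|=|\seq{\omega_\omega}|$.
To see this, fix one vertex of each level.
Given $s\in\seq{\omega_\omega}$, write $s(0)+1,s(1)+1,\dots$ in turn at these vertices, each at the next vertex where it fits, and write $0$ elsewhere.

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Let $X\subseteq\seq{\omega_\omega}$ be infinite, and put
\[
D=\{p\in\Pi\mid|P_p|\leq|X|\}.
\]
This set is downward closed, and it contains $(0,-1)$ by $\DC$.
Since $|\omega\times P_p|=|P_p|$ for all $p$, Lemma~\ref{absorption} gives $|S_D|\leq|X|$.

Apply Theorem~\ref{decomposition}, and partition $X$ according to whether the shape coded by $r(s)$ is finite, has a given type $(n,m)$, or has type $\infty$.
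If type $\infty$ occurs, then $|X|=|\seq{\omega_\omega}|$.
So assume that it does not.

If type $(n,m)$ occurs, then $(n,m)\in D$.
The corresponding piece of $X$ injects into $\R\times P_{n,m}$, which has the same cardinality as $P_{n,m}$.

The piece with finite shapes injects into $\R\times\omega_\omega$.
Split it into countably many pieces, each of which is in bijection with a subset of some $\R\times\omega_n$.
Split these further according to the cardinalities of their sections.
A piece with finite sections injects into $\R$, so it is countable or has cardinality $|\R|$.
To the other pieces we apply Lemma~\ref{fibers}.
Each of the resulting pieces is therefore finite or has cardinality $|P_p|$ for some $p$, and such a $p$ belongs to $D$.

We have partitioned $X$ into countably many pieces, each of which injects into some $P_p$ with $p\in D$.
So $|X|\leq|\omega\times S_D|=|S_D|$.
\end{proof}

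\section{The number of cardinalities}\label{sec_number}

It remains to show that different sets $D$ give different cardinalities.
We first reduce this to comparing the sets $P_p$ with each other.

\begin{lem}\label{indecomposable}
Let $P$ be $\seq{\omega_\omega}$, or $P_p$ for some $p\in\Pi$ other than $(0,-1)$.
If $P=\bigcup_{i<\omega}Y_i$, then $|Y_i|=|P|$ for some $i$.
\end{lem}
\begin{proof}
For $P_{n,-1}$ with $n\geq1$, this holds because $\cf(\omega_n)>\omega$.
For $P_{0,0}$, it is the perfect set property.
Now consider $\R\times\omega_n$ with $n\geq1$.
For each $r$, some $Y_i$ has an $r$-section of size $\omega_n$.
A single $i$ works for uncountably many $r$, and Lemma~\ref{fibers} applies.

In the remaining cases, there is a shape $T$ with a ranking such that $|Q_T|=|P|$.
For $P_{n,m}$ with $m\geq1$, take any shape of type $(n,m)$.
For $\seq{\omega_\omega}$, take $\omega$ many vertices of level $1$, the $k$-th of which has a single chain of $k$ descendants, and rank each vertex by its number of descendants.

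Identify $P$ with $Q_T$.
Apply Lemma~\ref{homogeneity} to each $Y_i\cap\Rea(T)$, and let $C$ be the intersection of the resulting clubs.
The set $\Rea(T,C)$ is nonempty by Lemma~\ref{size}, so it is contained in some $Y_i$.
By Lemma~\ref{size} again, $|P|\leq|Y_i|$.
\end{proof}

\begin{lem}\label{no_injection}
For $m\geq0$, there is no injection of $\seq{\omega_m}$ into $\ord\times\seq{\omega_{m-1}}$.
\end{lem}
\begin{proof}
For $m=0$, this says that $\R$ cannot be wellordered.
So let $m\geq1$.
Let $T$ be the shape consisting of siblings $w_0<w_1<\cdots$ of level $m-1$ with label $0$, together with their ancestors, which have label $1$.
There are no ancestors if $m\leq2$.
Since $\Rea(T)\subseteq{}^T\omega_m$, it suffices to refute the existence of an injection
\[
(\Phi_0,\Phi_1)\colon\Rea(T)\to\ord\times\seq{\omega_{m-1}}.
\]

\begin{claim}
There are a club $C$ and a $k<\omega$ such that $\Phi_0(a)=\Phi_0(a')$ whenever $a,a'\in\Rea(T,C)$ differ only at $w_k$.
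\end{claim}
\begin{proof}
For $a\in\Rea(T)$, let $a^k\in\Rea(T)$ be obtained by deleting the value $a(w_k)$ and renumbering the later siblings.
For each $k$, partition $\Rea(T)$ according to whether $\Phi_0(a^k)$ is less than, equal to, or greater than $\Phi_0(a^{k+1})$.
By Lemma~\ref{homogeneity}, a single club $C$ is homogeneous for all these partitions.

Two members of $\Rea(T,C)$ that differ only at $w_k$ are $a^k$ and $a^{k+1}$ for some $a\in\Rea(T,C)$.
So for each $k$, raising the value at $w_k$ within $\Rea(T,C)$ always raises $\Phi_0$, always lowers it, or always leaves it unchanged.

Apply Lemma~\ref{size} to the shape obtained from $T$ by replacing each $w_k$ with $\omega$ many consecutive siblings.
This gives fixed values for the ancestors and an increasing $\omega$-sequence of choices for each $w_k$, such that every selection is in $\Rea(T,C)$.
If raising the value at some $w_k$ always lowered $\Phi_0$, then running through its choices would give an infinite descending sequence of ordinals.
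Suppose that raising the value at $w_k$ always raised $\Phi_0$, for every $k$.
Start with the second choice at every $w_k$, and change to the first choice at one vertex at a time.
Again we get an infinite descending sequence.
So some $k$ is as required.
\end{proof}

Fix $C$ and $k$ as in the claim, and fix a ranking of $T$.
For $\alpha<\omega_m$, let $t_\alpha\in Q_T$ have value $\alpha$ at $w_k$ and value $0$ elsewhere.
We use the notation from the proof of Lemma~\ref{size}.
For $\beta<\omega_m$, let $K(\beta)$ be the least pair that bounds $t_\beta$, and put
\[
a_{\beta,\alpha}=\hat c\circ a_{K(\beta),t_\alpha}\in\Rea(T,C)\qquad(\alpha<\beta).
\]
For fixed $\beta$, these realizations are distinct and differ only at $w_k$.
So they have the same image under $\Phi_0$, and hence distinct images under $\Phi_1$.

The set $\{\Phi_1(a_{\beta,\alpha})\mid\alpha<\beta<\omega_m\}$ is a wellorderable subset of $\seq{\omega_{m-1}}$.
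By Fact~\ref{facts}(5), we can fix an injection of it into $\omega_{m-1}$.
This gives an injection of $\beta$ into $\omega_{m-1}$, uniformly in $\beta<\omega_m$.
Transferring the order of $\beta$ along it, we obtain $\omega_m$ many distinct subsets of $\omega_{m-1}\times\omega_{m-1}$.
This contradicts Fact~\ref{facts}(5).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Suppose first that $|P_{n,m}|\leq|P_{n',m'}|$.
Then $\omega_n$ injects into $\wp(\omega_{n'})$, so $n\leq n'$ by Fact~\ref{facts}(5).
Also, $m\leq m'$ by Lemma~\ref{no_injection}.

Now suppose that $|S_D|\leq|S_E|$, and let $p\in D$.
If $p=(0,-1)$, then $p\in E$ because $E$ is nonempty.
Otherwise, Lemma~\ref{indecomposable} gives $q\in E$ with $|P_p|\leq|P_q|$.
Then $p\leq q$, so $p\in E$.
Thus $D\subseteq E$, and the converse implication is trivial.

Finally, $|S_\Pi|\leq|\seq{\omega_\omega}|$ is clear.
If equality held, then by Lemma~\ref{indecomposable}, $\seq{\omega_\omega}$ would inject into some $P_{n,m}$.
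So would $\omega_{n+1}$, which is impossible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main_cor}]
For a nonempty downward closed $D\subseteq\Pi$, call $\{n\mid(n,m)\in D\}$ its \emph{$m$-th row}.

For (1), Theorem~\ref{main} identifies the infinite cardinalities less than or equal to $|P_{N,N}|$ with the nonempty downward closed sets $D$ whose members are all at most $(N,N)$.
Let $n_m$ be the largest element of the $m$-th row of such a $D$, when that row is nonempty.
The numbers $n_m-m+1$, for $m=-1,0,1,\dots$, form a finite strictly decreasing sequence of positive integers.
Its first term is between $2$ and $N+2$.
Each such sequence arises from exactly one $D$.
So the sets $D$ correspond to the subsets of $\{1,\dots,N+2\}$ other than $\emptyset$ and $\{1\}$.
Removing the one that corresponds to $\omega$ leaves $2^{N+2}-3$.

For (2), the suprema of the nonempty rows of $D$ form a nonincreasing sequence in $\omega+1$, and so take finitely many values.
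Hence $D$ is a finite union of boxes
\[
\{(n,m)\in\Pi\mid n<\alpha\text{ and }m<\beta\}\qquad(\alpha,\beta\leq\omega).
\]
Thus there are countably many sets $D$.
The boxes are well-quasi-ordered by inclusion, by Dickson's lemma.
By Higman's lemma, so are their finite unions.
Adding the finite cardinalities at the bottom and $|\seq{\omega_\omega}|$ at the top preserves these properties.

For (3), we may assume by Theorem~\ref{main} that $|X|=|S_D|$.
If $(1,1)\in D$, then $|[\omega_1]^\omega|\leq|X|$.
Otherwise, every $(n,m)\in D$ has $m\leq0$, and $|X|\leq|\R\times\omega_\omega|$.
The two alternatives are incompatible by Lemma~\ref{no_injection}.
\end{proof}

The bound $\omega_\omega$ is needed in our proof because we represent every ordinal by a function on some $[\omega_1]^n$.
We do not know what happens above it.

\begin{ques}
Assume $\ZF+\DC+\AD_{\R}$, and let $\lambda<\Theta$.
Is every subset of $\seq{\lambda}$ that does not inject into $\R\times\ord$ at least as large as $[\omega_1]^\omega$?
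Are the cardinalities below $\seq{\lambda}$ well-quasi-ordered?
\end{ques}

\end{document}
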